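\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{float}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{restated}{Theorem 1}

\newcommand{\err}{\operatorname{err}}
\newcommand{\Oish}{\widetilde{O}}

\title{Linear-Size Additive Emulators from One Sampling Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An additive emulator of a graph $G$ is a weighted graph on the same vertices whose distances are at least those of $G$ and exceed them by at most a given error. [Hoppenworth, SOSA 2024] proved that $O_\epsilon(n)$ edges suffice for error $+O(n^{\alpha+\epsilon})$, where $\alpha = 1/(3+\sqrt5) \approx 0.191$, by a recursive construction that combines clustering, sampling and path buying.

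We give a short, self-contained proof of a slightly stronger bound: $3n$ edges suffice for error $+O(n^{\alpha}\log^4 n)$. Each vertex draws one random number, and a single rule decides which edges to add to a multiplicative spanner. The construction has no clustering, no path buying and no recursion. Its size is bounded by a harmonic sum, and its error by one induction on distance.
\end{abstract}

\section{Introduction}

How accurately can a sparse graph represent the distances of an undirected, unweighted graph $G$? The sparse graph is called a spanner if it must be a subgraph of $G$, and an emulator if it may use arbitrary weighted edges. We study emulators whose error is bounded independently of the distance being approximated.

\begin{definition}
A weighted graph $H$ on the vertex set of $G$ is a $+k$ additive emulator of $G$ if $0 \le d_H(s,t) - d_G(s,t) \le k$ whenever $s$ and $t$ are connected in $G$, and no edge of $H$ joins different components of $G$.
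\end{definition}

Constant error is possible with about $n^{4/3}$ edges \cite{DHZ}, but not with polynomially fewer \cite{AB}. For emulators of linear size, the error bound $+\Oish(n^{1/4})$ is implicit in work of Pettie \cite{Pettie}. Kogan and Parter \cite{KP} lowered the exponent to about $0.222$. Hoppenworth \cite{Hop} then obtained error $+O(n^{1/(3+\sqrt5)+\epsilon})$ with $O_\epsilon(n)$ edges for every $\epsilon>0$, where the constant in the size bound grows exponentially in $1/\epsilon$. To our knowledge, this is the best exponent known, and \cite{Hop} contains its only previous proof. We give a simpler proof, which also removes the dependence on $\epsilon$.

\begin{theorem}\label{thm:main}
Every $n$-vertex graph has an additive emulator with at most $3n$ edges and error $+O\big(n^{\frac{1}{3+\sqrt5}}\log^4 n\big)$.
\end{theorem}

Since $\log^4 n = O(n^\epsilon)$ for each fixed $\epsilon>0$, this implies the main theorem of \cite{Hop}. We do not improve the exponent. For comparison, Huang and Pettie \cite{HP} proved that linear size can force error $+\Omega(n^{1/18})$, and Lu, Vassilevska Williams, Wein and Xu \cite{LVWX} raised this to $+\Omega(n^{2/29})$.

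\section{Technical Overview}

The proof in \cite{Hop} turns a construction with error exponent $a$ into one with exponent $1/(6-4a)$, and iterates. Each iteration covers the graph using the clustering lemma of \cite{BV}, puts a clique on a sample of each small cluster, and runs the previous construction in each large cluster. It then adds edges greedily, and bounds their number by a path-buying argument in the style of \cite{BKMP,BV}.

We replace all of these steps by one rule. In this informal overview we ignore logarithmic factors. Every vertex gets a random \emph{capacity}, which is at least $m$ with probability $1/\sqrt m$. We join $u$ to $v$ if both capacities are at least the number of vertices that are as close to $u$ as $v$ is. The rule joins $u$ to its $j$th nearest vertex with probability at most $1/j$, so it adds few edges.

We show by induction that a shortest path lying well inside a ball of $m$ vertices has error about $r = m^\alpha$. The rule is used in two ways.
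\begin{itemize}
\item \emph{Short steps.} The path has a vertex of capacity at least $r^2$ in every stretch of length $r$, and we step from each of these to the next. Suppose that $F$ vertices lie within distance $O(r)$ of a step. If $F \le r^2$, the step is an edge of the emulator. Otherwise its error is at most $F^\alpha$ by induction. In both cases the error is at most $F \cdot r^{2\alpha-2}$.
\item \emph{One long jump.} Walking in from either end of the path, we pass near only about $\sqrt m$ vertices before we pass near one of capacity at least $m$. The two vertices found in this way are joined by the rule, so we can skip the rest of the path for an error of about $r$.
\end{itemize}
The total error is about $r + \sqrt m \cdot r^{2\alpha-2}$, and the two terms agree when $\alpha = 1/(3+\sqrt5)$. The induction concerns pairs of vertices in one fixed emulator. We never build emulators of subgraphs, so we need no cover of $G$ by clusters of low overlap.

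Several of these ideas come from earlier work. The threshold $r^2$, the charging of error to neighborhood size, and the resulting equation for $\alpha$ are from \cite{Hop}, which relates the threshold to Pettie's quadratic expansion \cite{Pettie}. Jumping between the first and last sampled vertices near a path is the idea behind the $+4$ emulator of \cite{DHZ}. Capacities are a continuous form of the nested samples of Thorup and Zwick \cite{TZ}, on which \cite{KP} also builds. Linking to the $j$th nearest vertex with probability proportional to $1/j$ is the rank-based small-world model of \cite{LNKRT}. Our links are correlated through the capacities, which lets each short step begin exactly where the previous one ended.

\section{Preliminaries}

Until the final proof of Theorem~\ref{thm:main}, $G=(V,E)$ is connected and has $n \ge 2$ vertices. We write $d$ for $d_G$, and $B(X,\rho)$ for the set of vertices within distance $\rho$ in $G$ of a vertex or vertex set $X$. Put
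\[
\alpha = \frac{1}{3+\sqrt5} < \frac15, \qquad L = 100\lceil \log_2 n\rceil, \qquad K = 72L^4 .
\]
The number $\alpha$ is a root of $4\alpha^2-6\alpha+1$, or equivalently
\begin{equation}\label{eq:alpha}
\tfrac12 + 2\alpha(\alpha-1) = \alpha .
\end{equation}

Fix a shortest path $\pi(s,t)$ for each ordered pair $(s,t)$. A \emph{tube} is a set $B(Q,\rho)$, where $Q$ is a nonempty subpath of some $\pi(s,t)$ and $\rho \ge 0$ is an integer. There are $n^2$ fixed paths, each with at most $n^2$ subpaths, and only radii below $n$ matter. So there are at most $n^5$ tubes.

We use the classical multiplicative spanner of \cite{ADDJS}, and include its proof for completeness.

\begin{lemma}\label{lem:spanner}
$G$ has a spanning subgraph $S$ with at most $2n$ edges such that $d_S(u,v) \le L\, d(u,v)$ for all $u,v \in V$.
\end{lemma}
\begin{proof}
Let $h=\lceil\log_2 n\rceil$, and let $S$ be a maximal spanning subgraph with no cycle of length at most $2h$. The ends of every omitted edge are within distance $2h \le L$ in $S$, which gives the distance bound. If $S$ had more than $2n$ edges, repeatedly deleting vertices of degree at most $2$ would leave a nonempty subgraph of minimum degree at least $3$. Any vertex of it starts at least $3\cdot 2^{h-1}>n$ non-backtracking walks of length $h$. Two of them end at the same vertex and give a cycle of length at most $2h$, a contradiction.
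\end{proof}

\section{Construction}

To allow an induction, we bound the error of each pair in terms of the size of a ball around it.

\begin{lemma}\label{lem:main}
There is a weighted graph $H$ on $V$ with at most $3n$ edges such that, for all $s,t\in V$,
\begin{equation}\label{eq:main}
0 \le d_H(s,t) - d(s,t) \le K\,\big|B\big(s,3d(s,t)\big)\big|^{\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
We define $H$ at random, and show that the error bound and the size bound each fail with probability at most $1/100$.

\paragraph{Construction of $H$.} Figure~\ref{fig:construction} gives the whole construction.

\begin{figure}[H]
\centering
\fbox{\begin{minipage}{0.9\textwidth}
\begin{enumerate}
\item Start with the spanner $S$ of Lemma~\ref{lem:spanner}, with unit edge weights.
\item For each $v \in V$, draw $x_v$ independently and uniformly from $(0,1]$. The \emph{capacity} of $v$ is $c(v) = 1/(Lx_v^2)$.
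\item For each ordered pair $(u,v)$ of distinct vertices, add the edge $uv$ with weight $d(u,v)$ if
\begin{equation}\label{eq:rule}
\min\{c(u),c(v)\} \ge \big|B\big(u,d(u,v)\big)\big| .
\end{equation}
\end{enumerate}
\end{minipage}}
\caption{The emulator $H$.}
\label{fig:construction}
\end{figure}

For every $y>0$ we have $\Pr[c(v)\ge y] = \min\{1, 1/\sqrt{Ly}\}$.

\paragraph{Bounding the error of $H$.}
Each vertex of a tube $T$ has capacity at least $|T|^2/L^3$ with probability $\min\{1,L/|T|\}$, so the probability that none does is at most $e^{-L}$. Hence, except with probability at most $n^5e^{-L} \le 1/100$,
\begin{equation}\label{eq:hit}
\text{every tube $T$ contains a vertex of capacity at least } |T|^2/L^3 .
\end{equation}
We assume \eqref{eq:hit}; the rest of the error analysis is deterministic.

Write $\err(u,v) = d_H(u,v)-d(u,v)$. This is nonnegative, since every edge of $H$ is weighted by the distance in $G$ between its ends. It is symmetric, and $\err(u,v)\le \err(u,z)+\err(z,v)$ whenever $z$ lies on a shortest $(u,v)$-path of $G$. The spanner gives $\err(u,v) \le d_H(u,v) \le L\,d(u,v)$.

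We prove \eqref{eq:main} by strong induction on $\ell = d(s,t)$. Let
\[
m = |B(s,3\ell)|, \qquad r = \lceil L^3m^\alpha\rceil, \qquad q = r^2/L^3 .
\]
We must show that $\err(s,t)\le Km^\alpha$. Since $r \le 2L^3m^\alpha$,
\begin{equation}\label{eq:slack}
18Lr \le Km^\alpha/2 .
\end{equation}
If $\ell\le 18r$, then $\err(s,t)\le 18Lr$ by the spanner, and we are done. So assume $\ell>18r$.

Starting from $s$, cut $\pi(s,t)$ into consecutive blocks $P_1,\dots,P_k$ of $r$ vertices each, leaving fewer than $r$ vertices at the end. Each block is a tube of radius $0$, so by \eqref{eq:hit} we can choose $v_i\in P_i$ with $c(v_i)\ge q$. Then $d(s,v_1)<r$, while $d(v_i,v_{i+1})$ and $d(v_k,t)$ are less than $2r$. Define
\[
T_i = B(P_i,6r) \qquad\text{and}\qquad e_i = Kq^{\alpha-1}|T_i| .
\]
We first show that $e_i$ pays for a step from $v_i$ in either direction.

\begin{proposition}\label{prop:step}
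If $|i-j|=1$, then $\err(v_i,v_j)\le e_i$.
\end{proposition}
\begin{proof}
Since $d(v_i,v_j)<2r$, we have $B(v_i,3d(v_i,v_j))\subseteq T_i$. If $|T_i|\le q$, then $(v_i,v_j)$ satisfies \eqref{eq:rule}, and the error is $0$. If $|T_i|>q$, we apply the induction hypothesis, as $2r<\ell$, and get $\err(v_i,v_j)\le K|T_i|^\alpha\le Kq^{\alpha-1}|T_i|$.
\end{proof}

Call a vertex a \emph{hub} if its capacity is at least $m$. A run of steps that passes near no hub is cheap.

\begin{proposition}\label{prop:run}
If $I\subseteq\{1,\dots,k\}$ is an interval and no $T_i$ with $i\in I$ contains a hub, then $\sum_{i\in I}e_i\le Km^\alpha/4$.
\end{proposition}
\begin{proof}
We may assume $I\neq\emptyset$. Then $T=\bigcup_{i\in I}T_i$ is a tube with no hub, so $|T|<L^{3/2}m^{1/2}$ by \eqref{eq:hit}. If $T_i$ meets $T_j$ and $i<j$, then $(j-i-1)r< d(P_i,P_j)\le 12r$, because $\pi(s,t)$ is a shortest path. Thus $j-i\le12$, and each vertex lies in at most $13$ of the sets $T_i$. Using $q\ge L^3m^{2\alpha}$ and then \eqref{eq:alpha},
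\[
\sum_{i\in I}e_i \;\le\; K\,(L^3m^{2\alpha})^{\alpha-1}\cdot 13L^{3/2}m^{1/2} \;=\; 13L^{3\alpha-3/2}\cdot Km^\alpha .
\]
Finally, $\alpha<1/5$ and $L\ge100$ give $13L^{3\alpha-3/2}\le 13\cdot100^{-0.9}<1/4$.
\end{proof}

Between two blocks that are near hubs, we can jump.

\begin{proposition}\label{prop:jump}
If $T_a$ and $T_b$ both contain hubs, then $\err(v_a,v_b)\le 15Lr$.
\end{proposition}
\begin{proof}
Take hubs $u\in T_a$ and $w\in T_b$. Both are within distance $6r$ of $\pi(s,t)$, so
\[
d(s,u)+d(u,w)\le(\ell+6r)+(\ell+12r)\le3\ell .
\]
Hence $B(u,d(u,w))\subseteq B(s,3\ell)$, a set of size $m$. So either $u=w$ or $(u,w)$ satisfies \eqref{eq:rule}, and in both cases $d_H(u,w)=d(u,w)$. The distances $d(v_a,u)$ and $d(w,v_b)$ are at most $7r$. Using the spanner for these two pairs,
\[
d_H(v_a,v_b)\le 14Lr+d(u,w)\le 14Lr+14r+d(v_a,v_b)\le 15Lr+d(v_a,v_b). \qedhere
\]
\end{proof}

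Now let $a$ and $b$ be the first and last indices $i$ for which $T_i$ contains a hub. If there is no such index, let $a=b=k$. Then $\err(v_a,v_b)\le15Lr$, by Proposition~\ref{prop:jump} in the first case and trivially in the second. In both cases, no $T_i$ with $i<a$ or $i>b$ contains a hub. Propositions~\ref{prop:step} and~\ref{prop:run}, followed by \eqref{eq:slack}, give
\begin{align*}
\err(s,t)&\le \err(s,v_1)+\sum_{i<a}\err(v_i,v_{i+1})+\err(v_a,v_b)+\sum_{i>b}\err(v_i,v_{i-1})+\err(v_k,t)\\
&\le Lr+\sum_{i<a}e_i+15Lr+\sum_{i>b}e_i+2Lr\\
&\le 18Lr+Km^\alpha/2\\
&\le Km^\alpha .
\end{align*}
This closes the induction.

\paragraph{Bounding the size of $H$.}
Here we do not condition on \eqref{eq:hit}. Fix $u$, and list the vertices as $u=u_1,u_2,\dots,u_n$ in order of distance from $u$, breaking ties arbitrarily. For $j\ge2$ we have $|B(u,d(u,u_j))|\ge j$, so $(u,u_j)$ satisfies \eqref{eq:rule} with probability at most $(1/\sqrt{Lj})^2=1/(Lj)$. The expected number of edges added by the rule is therefore at most
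\[
n\sum_{j=2}^n\frac1{Lj}\le\frac{n\ln n}{L}\le\frac n{100}.
\]
By Markov's inequality, the rule adds more than $n$ edges with probability at most $1/100$. The spanner has at most $2n$ edges. So with probability at least $98/100$, $H$ has at most $3n$ edges and satisfies \eqref{eq:main} for all pairs.
\end{proof}

The main theorem follows because no ball has more than $n$ vertices.

\begin{restated}
Every $n$-vertex graph has an additive emulator with at most $3n$ edges and error $+O\big(n^{\frac{1}{3+\sqrt5}}\log^4 n\big)$.
\end{restated}
\begin{proof}
Apply Lemma~\ref{lem:main} to each component with at least two vertices, and take the union. It has at most $3n$ edges and error at most $72\,(100\lceil\log_2n\rceil)^4\,n^\alpha$.
\end{proof}

\end{document}
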